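\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{cly}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{length}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}

\title{\textbf{Volume growth and flatness of four-manifolds\\ without conjugate points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freire and Ma\~n\'e conjectured that a closed Riemannian manifold without conjugate points is flat if its geodesic flow has zero topological entropy, that is, if its universal cover has subexponential volume growth. We study dimension four, the lowest in which the conjecture is open. We prove that if such a four-manifold is not flat, then large balls of radius $r$ in its universal cover have volume at least $\exp(a\,r\,4^{-\log^* r})$, where $a>0$ and $\log^*$ is the iterated logarithm. Thus any bound $\exp(Cr^\alpha)$ with $\alpha<1$, and even any bound $\exp(Cr/\log\cdots\log r)$, forces flatness. This was previously known for polynomial and barely superpolynomial bounds. Our estimate falls short of the four-dimensional conjecture by the factor $4^{-\log^* r}$. We also prove, with no hypothesis on the growth, that a closed four-manifold without conjugate points whose horospheres are minimal is flat.
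\end{abstract}

\tableofcontents

\section{Introduction}

A closed Riemannian manifold $M$ has no conjugate points when any two points of its universal cover $X$ are joined by a single geodesic. Hopf \cite{Hopf} proved that such a metric on the two-torus is flat, and Burago and Ivanov \cite{BI} extended this to all tori. Freire and Ma\~n\'e \cite{FM} showed that, without conjugate points, the topological entropy of the geodesic flow is
$$
h_{\rm top}=\lim_{r\to\infty}\tfrac1r\log\vol B(x,r),
$$
where $B(x,r)$ is a ball of $X$. They conjectured that $h_{\rm top}=0$ only for flat metrics (see also Chen, Rong and Xu \cite[Section 6]{CRX}).

The conjecture holds for manifolds without focal points, hence in nonpositive curvature, by a theorem of Avez \cite{Avez}. A manifold without conjugate points need not carry any metric of nonpositive curvature, however \cite{OAI}. Croke and Schroeder \cite{CS} and Ivanov and Kapovitch \cite{IK} obtained restrictions on solvable subgroups and centralizers in the fundamental group. Lebedeva \cite{Leb} proved that polynomial growth implies flatness. By the form of Gromov's polynomial growth theorem due to Shalom and Tao \cite{ST}, a bound $r^{(\log\log r)^c}$ with $c$ small is also sufficient. The whole difficulty is therefore to exclude fundamental groups of intermediate growth. Up to dimension three, geometrization does this. In dimension four these groups are an obstacle to the study of zero entropy in general (see Paternain and Petean \cite{PP}).

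A much studied special case is that of asymptotically harmonic manifolds with minimal horospheres. Flatness is known in dimension three (Shah \cite{Shah1}, Kim, Park and Shah \cite{KPS}) and without focal points (Zimmer \cite{Zimmer}). A proof in all dimensions was proposed in the preprint \cite{Shah2}, but the later paper \cite{KPS} returns to special cases. We use none of these results.

In this paper we treat both questions in dimension four. The main result is Theorem \ref{main}: a closed manifold without conjugate points, of dimension at most four, is either flat or satisfies
\begin{equation}\label{intro}
\log\vol B(x,r)\ \ge\ a\,\frac{r}{4^{\log^* r}}
\end{equation}
for some $a>0$ and all large $r$. Here $\log^* r$ is the number of times the logarithm must be applied to $r$ to reach a number $\le1$. The function $4^{\log^* r}$ grows more slowly than any fixed iterate of the logarithm. It is unbounded nevertheless, so (\ref{intro}) does not prove that $h_{\rm top}>0$. For minimal horospheres, Theorem \ref{minimal} settles the case of closed four-manifolds completely.

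Section 2 contains the notations and the elementary properties of the filling area. We use the absence of conjugate points through the smoothness of the global linearization $(x,y)\mapsto\exp_x^{-1}y$.

In section 3 we prove, in any dimension, the polynomial isoperimetric inequality that we need. The exponential inequality of \cite[Section 6]{IK} would not be enough. As in Gromov's division of loops \cite{Gromov93}, we compare the area of a loop with the areas of loops that are shorter by a fixed factor. If the comparison failed, successive short moves along geodesics would produce a family of points of $X$ with more independent parameters than $\dim X$.

Section 4 contains the proof of (\ref{intro}). By the van Kampen--Flores theorem, two independent random triangles in $\R^4$ with independent, identically distributed vertices meet with probability at least $1/70$. Since our triangles have polynomial area, some point is close to a polynomial fraction of them. This is a weak form of the point selection theorems of B\'ar\'any \cite{Barany} and Gromov \cite{Gromov10}. The use of the van Kampen obstruction for group actions goes back to Bestvina, Kapovich and Kleiner \cite{BKK}. Translating the selected point gives an inequality on product sets, which we iterate.

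Section 5 deals with minimal horospheres and is independent of sections 3 and 4. We show there that the manifold fibers over the circle.

\section{Manifolds without conjugate points and filling area}

\subsection{The linearization, definitions and notations}

\begin{assum}
Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n\ge2$ without conjugate points, $X$ is its universal cover and $\Ga$ is the deck group.
\end{assum}

We fix a compact set $F\subset X$ with $\Ga F=X$. Every $\exp_x:T_xX\to X$ is a diffeomorphism and every geodesic of $X$ is minimizing. Thus $X$ is an exponential manifold in the sense of Levy \cite[Definition 2.1]{Levy}. The map $(x,v)\mapsto(x,\exp_xv)$ is a bijective local diffeomorphism from $TX$ to $X\times X$, so the linearization $(x,y)\mapsto\exp_x^{-1}y$ is smooth on all of $X\times X$ (see \cite[proof of Lemma 2.5]{Levy}). We write $[x,y]$ for the path $r\mapsto\exp_x(r\exp_x^{-1}y)$, $0\le r\le1$.

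For $\tau>0$, the map
\begin{equation}\label{step}
\phi_\tau(x,y):=\exp_x\Big(\frac{\tau}{\max\{\tau,d(x,y)\}}\,\exp_x^{-1}y\Big)
\end{equation}
is continuous on $X\times X$. The point $\phi_\tau(x,y)$ lies on $[x,y]$, at distance at most $\tau$ from $x$ and at distance $\max\{0,d(x,y)-\tau\}$ from $y$.

Both of our flatness theorems end with the following result.

\begin{thm}[Lebedeva \cite{Leb}]\label{leb}
If $\Ga$ has polynomial growth, then $M$ is flat.
\end{thm}

\subsection{Filling area}

Paths in $X$ are Lipschitz. We write $\alpha\beta$ for a concatenation and $\alpha^{-1}$ for a reversed path.

\begin{defn}
The filling area $\Area(c)$ of a loop $c$ is the infimum of the parametrized areas of the Lipschitz maps from the disc to $X$ with boundary $c$. For $L>0$ we set
$$
D(L):=\sup\{\Area(c)\ :\ \len(c)\le L\}.
$$
The loop $[x,y][y,z][z,x]$ is written $\triangle(x,y,z)$.
\end{defn}

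\begin{lem}\label{area}
(i) $\Area(c)$ is unchanged by reparametrization, change of base point, reversal, and insertion of a subpath $\alpha\alpha^{-1}$. For loops with the same base point, $\Area(cc')\le\Area(c)+\Area(c')$.

\noindent (ii) For each compact set $Q\subset X$ there is a constant $C_Q$ such that, for $x\in Q$ and any path $\alpha$ in $Q$ from $y$ to $z$,
$$
\Area\big([x,y]\,\alpha\,[z,x]\big)\le C_Q\len(\alpha).
$$

\noindent (iii) $D(L)<\infty$ for every $L$.
\end{lem}
\begin{proof}
$(i)$ Reversal corresponds to a reflection of the disc. The other operations are realized by Lipschitz homotopies that stay on the curves involved, and these have zero area. A wedge of two fillings gives the inequality.

$(ii)$ Use the cone $(r,u)\mapsto\exp_x(r\exp_x^{-1}\alpha(u))$. By smoothness of the linearization, its Jacobian is at most $C_Q|\alpha'(u)|$.

$(iii)$ Translate the base point of the loop into $F$ and apply $(ii)$ with $x=y=z$.
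\end{proof}

Let $c:[0,2]\to X$ be a $1$-Lipschitz loop and $o:=c(0)=c(2)$. For $w\in X$ and $t\in[0,2]$ we define
\begin{equation}\label{deff}
\ell(w,t):=[o,w]\,[w,c(t)]\,(c|_{[0,t]})^{-1},\qquad f(w,t):=\Area\ell(w,t).
\end{equation}

\begin{lem}\label{lemf}
(i) $f(w,0)=0$ and $f(w,2)=\Area(c)$.

\noindent (ii) If $d(w,c(t))+|t-t'|\le\rho$, then $|f(w,t)-f(w,t')|\le D(2\rho)$.

\noindent (iii) $|f(w,t)-f(w',t)|\le\Area\triangle(o,w,w')+\Area\triangle(c(t),w,w')$.

\noindent (iv) For each $t$, the function $f(\cdot,t)$ is locally Lipschitz on $X$.
\end{lem}
\begin{proof}
We use Lemma \ref{area} $(i)$ throughout. It gives $(i)$ at once, and it shows that conjugating a loop by a path does not change its filling area.

$(ii)$ Let $\alpha$ be the arc of $c$ from $t'$ to $t$. Up to backtracking, $\ell(w,t')$ is the product of a conjugate of $[w,c(t')]\,\alpha\,[c(t),w]$ with $\ell(w,t)$. The former loop has length at most $2\rho$, by the triangle inequality.

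$(iii)$ Up to backtracking,
$$
\ell(w',t)=\triangle(o,w',w)\cdot\big([o,w]\,\triangle(w,w',c(t))\,[w,o]\big)\cdot\ell(w,t).
$$

$(iv)$ If $w,w'\in B(o,R)$, then $[w,w']\subset B(o,2R)$. By Lemma \ref{area} $(ii)$, both terms in $(iii)$ are then at most a constant times $d(w,w')$.
\end{proof}

\section{A polynomial isoperimetric inequality}

\subsection{A cube of points}

We keep the loop $c$ and the function $f$ of (\ref{deff}). Set
$$
k:=n+1,\qquad \delta:=\tfrac1{16}\,32^{-k},\qquad \eta:=D(2-2\delta),
$$
and, for $0\le j\le k$,
$$
\tau_j:=8^{-j},\qquad t_j:=\sum_{i=0}^{j-1}\tau_i,\qquad \ka_j:=4^j\delta,\qquad e_j:=2\sum_{i=1}^{j}\ka_i .
$$
Thus $t_0=e_0=0$, $t_1=1$ and $t_k<8/7$. Since $e_j=\frac83(\ka_j-\delta)$ and $\ka_k=\tau_k/16$, we have
\begin{equation}\label{constants}
e_{j-1}+\delta\le\ka_j\qquad\text{and}\qquad e_j+\delta\le\tau_j/4\qquad(1\le j\le k).
\end{equation}

For $\xi\in[-1,1]^k$ we define $w_0:=o$ and, for $1\le j\le k$,
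$$
s_j:=t_j+\ka_j\xi_j\in[t_{j-1},2],\qquad w_j:=\phi_{\tau_j}\big(w_{j-1},c(s_j)\big).
$$
The points $w_j$ depend continuously on $\xi$, because the maps (\ref{step}) are continuous. Finally we set
$$
y_j(\xi):=f(w_k,t_j)\qquad(0\le j\le k).
$$
These functions are continuous and $y_0=0$. They depend on $\xi$ only through the last point $w_k$.

\begin{lem}\label{distances}
For every $\xi$, we have $d(w_j,c(t_j))\le1-\tau_j+e_j$ for $0\le j\le k$. For $1\le j\le k$,
\begin{align}
d(w_j,c(s_j))+|s_j-t_j|&\le1-\tau_j+e_j,\label{d1}\\
d(o,w_{j-1})\le t_j-1,\qquad d(w_j,w_k)&\le\tau_j/7.\label{d2}
\end{align}
\end{lem}
\begin{proof}
For $j=0$ the first inequality reads $0\le0$. Suppose that it holds for $j-1$. Since $0\le s_j-t_{j-1}\le\tau_{j-1}+\ka_j$, we get
$$
d(w_{j-1},c(s_j))\le1+e_{j-1}+\ka_j .
$$
Hence $d(w_j,c(s_j))\le1-\tau_j+e_{j-1}+\ka_j$. Adding $|s_j-t_j|\le\ka_j$ gives (\ref{d1}), which implies the first inequality for $j$. The estimates (\ref{d2}) follow from $d(w_{i-1},w_i)\le\tau_i$.
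\end{proof}

\begin{lem}\label{faces}
Let $1\le j\le k$.

\noindent (i) If $\xi_j=1$, then $y_j(\xi)\ge\Area(c)-5\eta$.

\noindent (ii) If $\xi_j=-1$, then $y_j(\xi)\le y_{j-1}(\xi)+7\eta$.
\end{lem}
\begin{proof}
We first prove two estimates valid for all $\xi$. Every triangle $\triangle(o,w_i,w_j)$ has length at most $2/7$, and so has filling area at most $\eta$. For $j\ge1$, Lemma \ref{distances} and (\ref{constants}) bound the length of $\triangle(c(t_j),w_j,w_k)$ by
$$
2\,(1-\tau_j+e_j+\tau_j/7)\le2-2\delta .
$$
Lemma \ref{lemf} $(iii)$ therefore yields
\begin{equation}\label{memory}
|y_j-f(w_j,t_j)|\le2\eta\qquad(0\le j\le k),
\end{equation}
both terms being zero when $j=0$.

By (\ref{d1}), (\ref{constants}) and Lemma \ref{lemf} $(ii)$, we have $|f(w_j,t_j)-f(w_j,s_j)|\le\eta$. The point $w_j$ lies on $[w_{j-1},c(s_j)]$, so $\triangle(c(s_j),w_{j-1},w_j)$ has filling area zero. Lemma \ref{lemf} $(iii)$ then gives $|f(w_j,s_j)-f(w_{j-1},s_j)|\le\eta$. With (\ref{memory}), we obtain
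\begin{equation}\label{transfer}
|y_j-f(w_{j-1},s_j)|\le4\eta\qquad(1\le j\le k).
\end{equation}

$(i)$ Here $s_j=t_j+\ka_j$. By (\ref{d2}),
$$
d(w_{j-1},c(2))+(2-s_j)\le(t_j-1)+(2-t_j-\ka_j)\le1-\delta .
$$
Lemma \ref{lemf} $(i)$ and $(ii)$ give $|f(w_{j-1},s_j)-\Area(c)|\le\eta$, and we conclude with (\ref{transfer}).

$(ii)$ Here $s_j-t_{j-1}=\tau_{j-1}-\ka_j$. By Lemma \ref{distances} and (\ref{constants}),
$$
d(w_{j-1},c(t_{j-1}))+(s_j-t_{j-1})\le1+e_{j-1}-\ka_j\le1-\delta .
$$
Thus $|f(w_{j-1},s_j)-f(w_{j-1},t_{j-1})|\le\eta$. We conclude with (\ref{transfer}) and with (\ref{memory}) for the index $j-1$.
\end{proof}

\subsection{Comparison of two scales}

\begin{prop}\label{scales}
For every $L>0$, $D(L)\le7(n+2)\,D((1-\delta)L)$.
\end{prop}
\begin{proof}
After multiplying the metric by a constant, we may take $L=2$. A loop of length at most $2$ has a $1$-Lipschitz parametrization $c$ by $[0,2]$. Suppose that $\Area(c)>7(k+1)\eta$. With the convention $p_0=0$, the open set
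$$
P:=\{\,p\in\R^k\ :\ p_j-p_{j-1}>7\eta\ \text{ for }1\le j\le k,\quad p_k<\Area(c)-5\eta\,\}
$$
is then nonempty, since it contains the point with coordinates $j\Area(c)/(k+1)$.

Let $p\in P$, and let $\pi:\R\to[-1,1]$ be the nearest point projection. By Brouwer's theorem, the map
$$
\xi\mapsto\big(\pi(\xi_j+p_j-y_j(\xi))\big)_{1\le j\le k}
$$
has a fixed point $\xi$ in $[-1,1]^k$. At this point, $y_j<p_j$ forces $\xi_j=1$, and $y_j>p_j$ forces $\xi_j=-1$.

We claim that $y_j=p_j$ for all $j$. Otherwise, let $j\ge1$ be the first index where this fails, so that $y_{j-1}=p_{j-1}$. If $y_j<p_j$, Lemma \ref{faces} $(i)$ gives
$$
y_j\ge\Area(c)-5\eta>p_k\ge p_j .
$$
If $y_j>p_j$, Lemma \ref{faces} $(ii)$ gives $y_j\le p_{j-1}+7\eta<p_j$. Both are impossible, which proves the claim.

Hence $P$ is contained in the image of the map
$$
X\to\R^{n+1},\qquad w\mapsto\big(f(w,t_1),\dots,f(w,t_k)\big).
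$$
This map is locally Lipschitz by Lemma \ref{lemf} $(iv)$, and $\dim X=n$. Its image therefore has Lebesgue measure zero, a contradiction.
\end{proof}

\begin{cly}\label{dehn}
The Dehn function of $\Ga$ is bounded above by a polynomial.
\end{cly}
\begin{proof}
For $L\ge1$, apply Proposition \ref{scales} $\lceil\log L/|\log(1-\delta)|\rceil$ times. Since $D(1)<\infty$, we find that $D$ is bounded by a polynomial. By the filling theorem \cite[Theorem 2.1.2]{Bridson}, the function $D$ of the universal cover of a closed Riemannian manifold is equivalent to the Dehn function of its fundamental group. This equivalence preserves polynomial upper bounds.
\end{proof}

\section{Growth in dimension at most four}

\begin{assum}
In this section $n\le4$. We identify $X$, as a topological space, with $\R^n\subset\R^4$.
\end{assum}

\subsection{Equivariant triangles}

Fix a finite presentation of $\Ga$. Let $\mathcal K$ be its Cayley $2$-complex, and let $B_\Ga(r)$ be the closed ball of radius $r$ about the identity in the word metric. As $X$ is simply connected, there is a continuous $\Ga$-equivariant map $\iota:\mathcal K\to X$.

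For each $g\in\Ga$, choose a shortest edge path $\epsilon(1,g):[0,1]\to\mathcal K$ from $1$ to $g$, and set $\epsilon(h,hg):=h\,\epsilon(1,g)$. For each ordered triple $T=(g_0,g_1,g_2)$ with $g_0=1$, choose a van Kampen diagram of least area for the loop
$$
\epsilon(g_0,g_1)\,\epsilon(g_1,g_2)\,\epsilon(g_0,g_2)^{-1}.
$$
It gives a continuous map from the standard triangle to $\mathcal K$ that equals $\epsilon(g_i,g_j)$ on the side $ij$, for $i<j$. Its image lies in the union of these three paths and of the closed $2$-cells of the diagram. We call $\Phi_T$ the composition of this map with $\iota$. We extend the definition to all triples, with repetitions allowed, by $\Phi_{hT}:=h\Phi_T$.

\begin{defn}
The support of $T\in\Ga^3$ is the set $S(T)$ of all $\ga\in\Ga$ such that $\ga F$ meets the image of $\Phi_T$.
\end{defn}

\begin{lem}\label{support}
(i) $S(hT)=hS(T)$ for all $h\in\Ga$.

\noindent (ii) If the images of $\Phi_T$ and $\Phi_{T'}$ meet, then $S(T)\cap S(T')\ne\emptyset$.

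\noindent (iii) There are $C,\nu\ge1$ such that $|S(T)|\le m(r):=Cr^\nu$ for all $r\ge1$ and $T\in B_\Ga(r)^3$.
\end{lem}
\begin{proof}
$(i)$ follows from equivariance and $(ii)$ from $\Ga F=X$.

$(iii)$ The complex $\mathcal K$ has finitely many orbits of cells, and $\Ga$ acts properly on $X$. So the image under $\iota$ of a closed cell meets a uniformly bounded number of translates of $F$. The three sides of $T$ have at most $6r$ edges in all. By Corollary \ref{dehn}, the number of $2$-cells in the diagram is bounded by a polynomial in $r$.
\end{proof}

\subsection{Product sets}

The restriction on the dimension enters through the following classical theorem (see \cite[Theorem 5.1.1]{Matousek}).

\begin{thm}[van Kampen, Flores]\label{vkf}
For every continuous map from the $2$-skeleton of the $6$-simplex to $\R^4$, there are two disjoint triangles whose images meet.
\end{thm}

\begin{lem}\label{selection}
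Let $r\ge1$ and let $A\subset B_\Ga(r)$ be nonempty. There is $\ga_0\in\Ga$ that belongs to $S(T)$ for at least $|A|^3/(70\,m(r))$ triples $T\in A^3$.
\end{lem}
\begin{proof}
Let $q(\ga)$ be the proportion of the triples $T\in A^3$ with $\ga\in S(T)$. The function $q$ has finite support, and $\sum_\ga q(\ga)\le m(r)$ by Lemma \ref{support} $(iii)$.

Choose $g_0,\dots,g_6$ independently and uniformly in $A$. The maps $\Phi_{(g_i,g_j,g_l)}$, for $i<j<l$, agree on common sides and vertices. They thus define a continuous map from the $2$-skeleton of the $6$-simplex to $X\subset\R^4$. This skeleton has $\frac12\binom73\binom43=70$ unordered pairs of disjoint triangles. By Theorem \ref{vkf} and Lemma \ref{support} $(ii)$, for every choice of the $g_i$ at least one of these pairs has intersecting supports.

For a fixed pair, the two triples are independent and uniform in $A^3$. Their supports therefore meet with probability at most $\sum_\ga q(\ga)^2$. Consequently
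$$
1\le70\sum_\ga q(\ga)^2\le70\,m(r)\max_\ga q(\ga).\qedhere
$$
\end{proof}

\begin{prop}\label{product}
Let $r\ge1$, and let $A,B\subset\Ga$ be nonempty sets with $A\cup BA\subset B_\Ga(r)$. Then
$$
|B|\le70\,m(r)^2\,\Big(\frac{|BA|}{|A|}\Big)^3 .
$$
\end{prop}
\begin{proof}
We count the pairs $(\ga,T)$ with $T\in(BA)^3$ and $\ga\in S(T)$. There are at most $m(r)|BA|^3$ of them. Take $\ga_0$ as in Lemma \ref{selection}. For each $h\in B$, Lemma \ref{support} $(i)$ shows that $h\ga_0$ lies in $S(T)$ for at least $|A|^3/(70\,m(r))$ triples $T\in(hA)^3\subset(BA)^3$. The elements $h\ga_0$ are distinct, so there are at least $|B|\,|A|^3/(70\,m(r))$ pairs.
\end{proof}

\subsection{Almost exponential growth}

\begin{defn}
For $r>0$, we set $\log^*r:=0$ if $r\le1$, and $\log^*r:=1+\log^*(\log r)$ otherwise.
\end{defn}

\begin{thm}\label{subgroups}
Let $H$ be a subgroup of $\Ga$ with a finite generating set, and let $B_H(r)$ be its word balls. Either $H$ has polynomial growth, or there is $a>0$ such that
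$$
\log|B_H(r)|\ge a\,r\,4^{-\log^*r}
$$
for all sufficiently large integers $r$.
\end{thm}
\begin{proof}
The function $v(r):=\log|B_H(r)|$ is nondecreasing and subadditive. Let $s\ge2$ and $N\ge1$ be integers. The $N$ differences $v((i+1)s)-v(is)$, for $0\le i<N$, have sum $v(Ns)$. Choose $i$ for which the difference is at most $v(Ns)/N$. We apply Proposition \ref{product} to $A=B_H(is)$ and $B=B_H(s)$. The set $BA=B_H((i+1)s)$ contains $A$ and lies in $B_\Ga(\lambda Ns)$, where $\lambda\ge1$ depends only on the generators. We obtain a constant $K>0$, independent of $s$ and $N$, such that
$$
v(s)\le\frac3N\,v(Ns)+K\log(Ns).
$$
In particular,
\begin{equation}\label{jump}
v(s)\ge4K\log(Ns)\qquad\Longrightarrow\qquad\frac{v(Ns)}{Ns}\ge\frac14\,\frac{v(s)}s .
\end{equation}

Suppose that $H$ does not have polynomial growth. Then $v(r_0)\ge8K\log r_0$ for some integer $r_0\ge e^4$. Set $r_1:=r_0^2$. By (\ref{jump}) with $s=N=r_0$,
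$$
v(r_1)\ge2Kr_0\log r_0\ge8K\sqrt{r_1}.
$$
For $j\ge1$, define $N_j:=\lceil e^{\sqrt{r_j}}\rceil$ and $r_{j+1}:=N_jr_j$. As $r_j\ge e^8$, we have $N_j\ge16$ and
$$
\log r_{j+1}\le\sqrt{r_j}+\log(2r_j)\le2\sqrt{r_j}.
$$
So if $v(r_j)\ge8K\sqrt{r_j}$, then (\ref{jump}) applies to $s=r_j$ and $N=N_j$, and gives
$$
v(r_{j+1})\ge\tfrac14N_j\,v(r_j)\ge2KN_j\sqrt{r_j}\ge8K\sqrt{r_{j+1}} .
$$
By induction, (\ref{jump}) applies at every step. Therefore
\begin{equation}\label{rates}
\frac{v(r_{j+1})}{r_{j+1}}\ge4^{-j}\,\frac{v(r_1)}{r_1}\qquad(j\ge1).
\end{equation}

The numbers $\rho_j:=\sqrt{r_j}/2$ satisfy $\rho_1>1$ and $\rho_{j+1}=\sqrt{N_j}\,\rho_j\ge e^{\rho_j}$. Hence $\log^*r_j\ge\log^*\rho_j\ge j$.

Now let $r>r_1$ be an integer, and choose $j$ with $r_j<r\le r_{j+1}$. Then $j\le\log^*r$. By subadditivity,
$$
v(r_{j+1})\le\lceil r_{j+1}/r\rceil\,v(r)\le2r_{j+1}\,v(r)/r .
$$
With (\ref{rates}), this proves the theorem for $a=v(r_1)/(2r_1)$.
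\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed connected Riemannian manifold without conjugate points, of dimension at most four. If $M$ is not flat, there is $a>0$ such that
$$
\vol B(x,r)\ge\exp\big(a\,r\,4^{-\log^*r}\big)
$$
for all points $x$ of its universal cover and all sufficiently large $r$.
\end{thm}
\begin{proof}
By Theorem \ref{leb}, $\Ga$ does not have polynomial growth. The second alternative of Theorem \ref{subgroups} thus holds for $H=\Ga$. We may assume $x\in F$. Let $\lambda\ge1$ bound the displacement of the points of $F$ by the generators, and let $\rho\in(0,1)$ be smaller than the injectivity radius of $M$. The balls $B(\ga x,\rho)$, for $\ga\in B_\Ga(\lfloor(r-1)/\lambda\rfloor)$, are disjoint and contained in $B(x,r)$. Their volumes have a uniform positive lower bound. Since $\log^*$ is nondecreasing, the result follows after decreasing $a$.
\end{proof}

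\begin{cly}\label{flat}
Let $\log_j$ denote the $j$-th iterate of the logarithm. If, for some $j\ge1$,
$$
\liminf_{r\to\infty}\ \frac{\log_jr}{r}\,\log\vol B(x,r)<\infty,
$$
then $M$ is flat. This applies in particular if $\vol B(x,r)\le\exp(Cr^\alpha)$ for some $\alpha<1$ and arbitrarily large $r$.
\end{cly}
\begin{proof}
For large $r$ we have $\log^*r=j+\log^*(\log_jr)$, and $4^{\log^*t}=o(t)$ as $t\to\infty$. Hence $4^{\log^*r}=o(\log_jr)$, and Theorem \ref{main} applies.
\end{proof}

\section{Minimal horospheres}

The Busemann function of a unit speed ray $\sigma$ in $X$ is
$$
b_\sigma(x):=\lim_{t\to\infty}\big(d(x,\sigma(t))-t\big),
$$
and the expression in parentheses is nonincreasing in $t$. The level sets of $b_\sigma$ are the horospheres.

\begin{assum}\label{MH}
In this section the horospheres are minimal, in the sense that every Busemann function on $X$ is harmonic as a distribution. The dimension is arbitrary until Theorem \ref{minimal}.
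\end{assum}

Each $b_\sigma$ is then smooth. It is $1$-Lipschitz and decreases at unit rate along an asymptotic ray from any point, so $|\nabla b_\sigma|=1$. We fix $o\in X$ and write $d_y:=d(\cdot,y)$.

\subsection{Subexponential growth}

The following fact is standard for asymptotically harmonic manifolds. We give a proof from Assumption \ref{MH}. It provides no rate, so Corollary \ref{flat} cannot be used here.

\begin{lem}\label{subexp}
The group $\Ga$ has subexponential growth.
\end{lem}
\begin{proof}
Let $x\ne y$, and let $\sigma$ be the ray from $x$ through $y$. The function $d_y-b_\sigma$ has a minimum at $x$. Hence $\Delta d_y\ge0$ on $X\setminus\{y\}$.

Let $y_i\to\infty$. Along a subsequence, $d_{y_i}-d_{y_i}(o)$ converges locally uniformly to a $1$-Lipschitz subharmonic function $h$, and the segments from $o$ to $y_i$ converge to a ray $\sigma$. We have $h(\sigma(t))=-t$, so $h\le b_\sigma$, with equality at $o$. By the strong maximum principle, $h=b_\sigma$. For a nonnegative test function $\varphi$ equal to $1$ on $F$, and $i$ large,
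$$
0\le\int_F\Delta d_{y_i}\le\int\big(d_{y_i}-d_{y_i}(o)\big)\Delta\varphi\longrightarrow\int b_\sigma\,\Delta\varphi=0 .
$$
It follows that $\int_F\Delta d_y\to0$ as $y\to\infty$. By equivariance, $\int_{\ga F}\Delta d_o\to0$ as $\ga\to\infty$ in $\Ga$.

Let $V(r):=\vol B(o,r)$, which tends to infinity. For $r\ge1$, each translate $\ga F$ that meets $B(o,r)$ is at bounded distance from a unit ball contained in $B(o,r)$. These unit balls have bounded overlap, so there are $O(V(r))$ such translates. The divergence theorem now gives
$$
V'(r)=\int_{B(o,r)}\Delta d_o=o(V(r)).
$$
Thus $\log V(r)=o(r)$, and the same holds for the word balls of $\Ga$.
\end{proof}

\subsection{Fibration over the circle}

The next proof combines the construction of a minimal geodesic from a cohomology class (see Bangert \cite{Bangert}) with the maximum principle argument of the Cheeger--Gromoll splitting theorem.

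\begin{prop}\label{fibration}
Every surjective homomorphism $\theta:\Ga\to\Z$ is induced by a smooth fibration $M\to\R/\Z$.
\end{prop}
\begin{proof}
The number $\lambda:=\sup_{\ga\ne1}\theta(\ga)/d(o,\ga o)$ is positive, and it is finite because the orbit map is a quasi-isometry. Define
$$
u(x):=\inf_{\ga\in\Ga}\big(d(x,\ga o)+\theta(\ga)/\lambda\big).
$$
Since $\theta(\ga)/\lambda\ge-d(o,\ga o)$, the infimum is finite. The function $u$ is $1$-Lipschitz and satisfies $u(\ga x)=u(x)+\theta(\ga)/\lambda$.

Fix $R>0$. By cocompactness, $u(y)-u(x)$ attains its maximum on the set $\{d(x,y)\le R\}$. Write this maximum as $\mu R$, where $0\le\mu\le1$. Cutting a geodesic into pieces of length at most $R$, we get $u(y)-u(x)\le\mu(d(x,y)+R)$ for all $x,y$. Taking $x=o$, $y=\ga^jo$ and letting $j\to\infty$ gives $\theta(\ga)/\lambda\le\mu\,d(o,\ga o)$. By the definition of $\lambda$, we must have $\mu=1$.

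There are thus arbitrarily long geodesic segments along which $u$ increases at unit rate. We translate their midpoints into $F$ and pass to a limit. This gives a complete unit speed geodesic $\sigma$ with $u(\sigma(t))=u(\sigma(0))+t$. Let $b_\pm$ be the Busemann functions of the rays $t\mapsto\sigma(\pm t)$. Since $u$ is $1$-Lipschitz,
$$
-b_+\le u-u(\sigma(0))\le b_- .
$$
The harmonic function $b_++b_-$ is nonnegative and vanishes at $\sigma(0)$, so it vanishes identically. Hence $u=u(\sigma(0))+b_-$ is smooth, with $|\nabla u|=1$. The function $\lambda u$ descends to a submersion $M\to\R/\Z$ that induces $\theta$. It is a fibration because $M$ is closed.
\end{proof}

\begin{thm}\label{minimal}
A closed four-dimensional Riemannian manifold without conjugate points and with minimal horospheres is flat.
\end{thm}
\begin{proof}
After passing to a finite cover we may suppose that $M$ is oriented. By Lemma \ref{subexp}, $\Ga$ is amenable. A closed aspherical manifold with infinite amenable fundamental group has Euler characteristic zero (Cheeger and Gromov \cite{CG}). By Poincar\'e duality,
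$$
0=2-2b_1(M)+b_2(M),
$$
so $b_1(M)\ge1$. Choose a surjection $\theta:\Ga\to\Z$. By Proposition \ref{fibration}, $\ker\theta$ is the fundamental group of a closed three-manifold.

As a consequence of geometrization, such a group is virtually solvable or contains a nonabelian free group (see \cite{AFW}). Amenability excludes the second case. Being finitely generated, $\ker\theta$ then has a solvable characteristic subgroup of finite index. Hence $\Ga\simeq\ker\theta\rtimes\Z$ is virtually solvable. A finitely generated virtually solvable group of subexponential growth has polynomial growth (Milnor \cite{Milnor}, Wolf \cite{Wolf}). Theorem \ref{leb} shows that $M$ is flat.
\end{proof}

\section{Conclusion}

A closed non-flat four-manifold without conjugate points has volume growth at least $\exp(a\,r\,4^{-\log^*r})$, and its horospheres cannot all be minimal. The same lower bound holds for every finitely generated subgroup of its fundamental group that is not of polynomial growth.

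Two cases of the Freire--Ma\~n\'e conjecture remain open. The first is dimension four with subexponential growth above this bound. Our loss comes from the cube in Proposition \ref{product}, which costs a constant factor each time the radius is exponentiated. The second is dimension five and higher. Section 3 applies there, but the argument of section 4 would require equivariant simplices of polynomial size up to dimension $\lceil n/2\rceil$, and we do not know whether they exist.

\end{document}
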